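# Fermionic insulators: the radius of convergence is proportional to the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz proved that the Green's functions of a $d$-dimensional insulator with gap $\mu$ are analytic in the interaction, on a ball of radius at most of order $\mu^d$. We enlarge the radius to order $\mu$ in every dimension and show that this order is optimal. We also prove that any free lattice fermion Hamiltonian with gap $\mu$ keeps a gap of at least $\mu-4\|W\|_{\rm loc}$ under an even perturbation $W$. This bound needs no assumption on the geometry, range or size of the hopping. The proofs replace the tree expansion by a zero-freeness argument that uses no spatial decay.

## 1. Introduction

### 1.1 The model

We use the setting of [FKT]. Points are $x=(t,\mathbf x,\sigma)\in\mathbb R\times\mathbb R^d\times\{\uparrow,\downarrow\}$. The measure $dx$ includes the spin sum, and $d\mathbf k$ is Lebesgue measure divided by $(2\pi)^d$. The ultraviolet cutoff $U$ and the real dispersion relation $e$ satisfy
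$$0\le U\le1,\qquad \varrho:=\int U\,d\mathbf k\in(0,\infty),\qquad |e|\ge\mu>0\ \text{ on }\operatorname{supp}U .$$
The paper [FKT] takes $e\ge\mu$; we also allow filled bands.

The Grassmann Gaussian integral $\langle\cdot\rangle$ has propagator $U(\mathbf k)/(ik_0-e(\mathbf k))$. That is, $\langle\psi(x)\bar\psi(x')\rangle=\delta_{\sigma\sigma'}c(t-t',\mathbf x-\mathbf x')$ with
$$c(t,\mathbf x)=\int U(\mathbf k)\,\mathrm e^{i\mathbf k\cdot\mathbf x-|t||e(\mathbf k)|}\big(1_{t\le0,\;e<0}-1_{t>0,\;e>0}\big)\,d\mathbf k .$$

Kernels may be complex measures, so instantaneous interactions are included. The norm $\|F\|$ is the least constant such that every one-point marginal of $|F|$ is at most $\|F\|\,dx$. For functions this is the $L_1$–$L_\infty$ norm of [FKT]. The interaction is
$$\mathcal V(\psi)=\int V(dx_1,\dots,dx_4)\,\bar\psi(x_1)\psi(x_2)\bar\psi(x_3)\psi(x_4).$$
The connected amputated Green's functions are the antisymmetric kernels in
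$$\log\frac{\langle \mathrm e^{\mathcal V(\psi+\phi)}\rangle}{\langle \mathrm e^{\mathcal V(\psi)}\rangle}=\sum_{n\ge1}\frac1{(n!)^2}\int G_{2n}\prod_{i=1}^n\bar\phi(x_i)\phi(y_i).$$
Here $V$ is first restricted to a space-time box, which then increases to the whole space. Let $G^{(j)}_{2n}$ be the term of order $j$ in $V$. Thus $G_2^{(1)}$ is the tadpole, $G_4^{(1)}$ is the bare vertex, and $G^{(1)}_{2n}=0$ for $n\ge3$.

Fix integers $r,r_0\ge1$. A *decay operator* $\mathcal D$ multiplies a kernel by at most $r_0$ differences of time coordinates and at most $r$ differences of space coordinates. With $|\mathcal D|$ the total number of factors, put
$$\upsilon=\sup_{\mathcal D}\mu^{|\mathcal D|}\|\mathcal DV\|\ \ge\ \|V\|.$$

### 1.2 Previous results

The main theorem of [FKT], Theorem V.2, gives analyticity of the $G_{2n}$ for
$$\|V\|\le\frac{\varepsilon\mu^d}{g\gamma^2},\qquad g\asymp\int_{\operatorname{supp}U}\frac{d\mathbf k}{|e(\mathbf k)|},\tag{1}$$
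where $\gamma\ge1$ grows at most logarithmically in $1/\mu$. It gives decay estimates when $\upsilon$ obeys the same bound.

To my knowledge, the best general criterion since then combines the tree expansion [SW] with the determinant bound of Pedra and Salmhofer [PS]; see also De Roeck and Salmhofer [DS]. It removes $\gamma$ and requires $\|V\|\lesssim1/\|c\|_{L^1}$.

This gives order $\mu$ for special dispersion relations, but not in general. Take $d=3$ and $e=\mu+(|\mathbf k|^2-1)^2$, with $U$ radial and equal to $1$ near the unit sphere. A radial function $F$ on $\mathbb R^3$ satisfies $|\nabla\hat F(\mathbf k)|\le2\|F\|_{L^1}/|\mathbf k|$. For $F=\int c\,dt$ we have $\hat F=-U/e$, so $\|c\|_{L^1}\gtrsim\mu^{-3/2}$. In this example (1) gives radius $\mu^{7/2}$, and the $L^1$ criterion gives at best $\mu^{3/2}$.

For particular models with conical bands, renormalized expansions with tuned counterterms converge uniformly in the gap [GJMP].

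Stability of the many-body gap on a lattice was proved by Hastings [H], De Roeck and Salmhofer [DS], and Koma [K]. All three assume spatial decay, and their thresholds depend on it. The Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [RMZT] gives a gap without locality, but only for a sign-constrained class of quartic interactions in an external field.

### 1.3 New results

**Theorem A.** Let $U$ be smooth and compactly supported. Let $e$ have $r+d+1$ bounded derivatives near $\operatorname{supp}U$, and let $0<\mu\le1$. As in [FKT, §I], let $V$ be translation invariant. There is $\varepsilon>0$, depending only on $d,r,U$ and the bounds on the derivatives of $e$, such that the following hold.

1. On the ball $\|V\|<\varepsilon\mu$, the series $G_{2n}=\sum_jG_{2n}^{(j)}$ converges in $\|\cdot\|$, locally uniformly in $V$, for every $n$. So $G_{2n}$ exists, has finite norm, and is analytic in $V$.

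2. If in addition $\upsilon<\infty$, then $\|\mathcal DG_{2n}\|<\infty$ for every decay operator. If $\upsilon<\varepsilon\mu$, then
$$\|\mathcal D(G_{2n}-G^{(1)}_{2n})\|\le A_n\frac{\upsilon^2}{\mu^{d+1+|\mathcal D|}}\Big(1+\frac{\upsilon}{\mu^{d+1}}\Big)^{2n-2}.$$
The constant $A_n$ depends only on $n$, $r_0$ and the data that determine $\varepsilon$.

3. For $\|V\|<\varepsilon\mu$, in momentum space,
$$\sup_{k_0,\mathbf k}|\hat G_2-\hat G_2^{(1)}|\le2^{38}\varrho^2\,\|V\|^2/\mu .$$

4. The order $\mu$ is optimal. Suppose $e\ge\mu$ on $\operatorname{supp}U$, and $U=1$ at some point where $e=\mu$. Then every ball about $0$ of radius larger than $\mu/\varrho$ contains a translation invariant, spin independent $V$ for which $\sum_jG_2^{(j)}$ diverges.

In part 2, finiteness of the weighted norms needs smallness only of the unweighted norm. Inside the smaller ball (1), the position space estimates of [FKT] remain sharper than those of part 2: they have $g$ in place of one factor $1/\mu$, and explicit dependence on $n$.

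The basic bound needs neither smoothness nor translation invariance.

**Theorem B.** Let $U$ and $e$ be merely measurable. If $V$ has finite total variation and $\|V\|\le2^{-14}\mu/\varrho$, then $\langle \mathrm e^{\mathcal V}\rangle\neq0$. Moreover, every product $O$ of $2n$ fields satisfies
$$|\langle O\,\mathrm e^{\mathcal V}\rangle|\le(44\varrho)^n\,|\langle \mathrm e^{\mathcal V}\rangle| .$$

For the lattice result, let $\gamma_1,\dots,\gamma_{2N}$ be Majorana operators on the Fock space of $N$ modes, with $\{\gamma_x,\gamma_y\}=2\delta_{xy}$. Write $\gamma_S$ for their ordered product over a set $S$.

**Theorem C.** Let $H_0$ be any self-adjoint quadratic Hamiltonian with a unique ground state and gap at least $\mu$. Let $W=\sum_{|S|\text{ even}}w_S\gamma_S$ with $w_S\in\mathbb C$, and put
$$\|W\|_{\rm loc}=\max_x\sum_{S\ni x}7^{|S|}|w_S| .$$
List the eigenvalues $E_0,E_1,\dots$ of $H_0+W$ with algebraic multiplicity, by increasing real part. Then
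$$\operatorname{Re}(E_1-E_0)\ge\mu-4\|W\|_{\rm loc}.$$

For interactions of bounded degree, this removes the locality hypotheses of [H, DS, K] and makes the threshold linear in the gap. No numerical constant in this paper is optimized.

### 1.4 Method

We spend the gap by attaching to each interaction vertex a damping of the modes that it touches. The gap can pay for this damping if an operator inequality holds, and that inequality follows from Plancherel's theorem. Damped vertices are then inserted one at a time without creating zeros.

The induction is in the spirit of Asano contractions [A], and Lemma 2 is related to the free-fermion dissipation inequality in [RMZT]. Deducing clustering from uniform analyticity goes back to [LP, DIS]. Deducing a gap from zero-freeness in a field is the strategy of [RT, BGLW]. No result from these papers is used in the proofs.

## 2. A finite zero-freeness theorem

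Let $I$ be a finite totally ordered set, and let $R$ be an $I\times I$ matrix with
$$R_{ij}=0\ \text{ for } i\le j,\qquad 1+R+R^*\ge0.\tag{2}$$
Let $\langle\cdot\rangle_R$ be the Gaussian functional on Grassmann generators $a_i,\bar a_i$ with $\langle a_i\bar a_j\rangle_R=R_{ij}$ and $\langle a_ia_j\rangle_R=\langle\bar a_i\bar a_j\rangle_R=0$. Put $n_i=\bar a_ia_i$.

Partition $I$ arbitrarily into blocks $I_0,\dots,I_n$ of even sizes $2p_\alpha$. For each block, let $M_\alpha=\theta_1\cdots\theta_{2p_\alpha}$ be a monomial containing exactly one of $a_i,\bar a_i$ for each $i\in I_\alpha$. Put $N_\alpha=\sum_{i\in I_\alpha}n_i$.

**Proposition 1.** For $\alpha\ge1$ let
$$E_\alpha=\mathrm e^{-\beta_\alpha N_\alpha}+\lambda_\alpha M_\alpha,\qquad 2\cdot11^{p_\alpha}|\lambda_\alpha|\le\beta_\alpha\le1 .$$
Then $\langle E_1\cdots E_n\rangle_R\ne0$ and
$$|\langle M_0E_1\cdots E_n\rangle_R|\le11^{p_0}|\langle E_1\cdots E_n\rangle_R|.$$

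Call an even element $G$ *good* if $\langle G\rangle_R\ne0$ and $|\langle n_iG\rangle_R|\le\frac12|\langle G\rangle_R|$ for all $i\in I$. Define the Gaussian factors
$$F_\alpha(s,z)=\mathrm e^{-sN_\alpha}\prod_{j=1}^{p_\alpha}(1+z\,\theta_{2j-1}\theta_{2j})$$
on the parameter set
$$\mathcal P=\big\{(s,z)\in\mathbb C^2:\ 4|z|\le1-|1-s|^2\big\}.$$
Since $n_iM_\alpha=0$ for $i\in I_\alpha$, the coefficient of $z^{p_\alpha}$ in $F_\alpha(s,z)$ is $M_\alpha$, for every $s$.

**Lemma 2.** If all $(s_\alpha,z_\alpha)\in\mathcal P$, then $\prod_\alpha F_\alpha(s_\alpha,z_\alpha)$ is good.

*Proof.* We use the standard Gaussian formulas. If the generators $\theta$ have covariance $\Gamma$ and $Q$ is antisymmetric, then $\langle \mathrm e^{\theta^TQ\theta/2}\rangle^2=\det(1-\Gamma Q)$. When this is nonzero, the normalized tilted functional is Gaussian with covariance $(1-\Gamma Q)^{-1}\Gamma$.

Let $S$ and $\Delta$ be diagonal, with entries $s_\alpha$ and $(1-|1-s_\alpha|^2)^{1/2}$ on $I_\alpha$. Tilting by $\prod_\alpha \mathrm e^{-s_\alpha N_\alpha}$ has normalization $\det(1+RS)=1$. It replaces $R$ by the strictly triangular matrix $R_S=(1+RS)^{-1}R$.

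Let $x=R_Sf$ and $y=f-Sx$, so that $x=Ry$. By (2), $\|x\|\le\|x+y\|=\|f+(1-S)x\|$. Hence
$$\|\Delta x\|^2\le\|f\|^2+2\operatorname{Re}\langle f,(1-S)x\rangle.\tag{3}$$
If $f$ is the $j$-th basis vector, then $x_j=0$. So every column of $\Delta R_S$ has norm at most $1$.

If $f=\Delta g$ and $\xi=\Delta x$, then (3) gives
$$\|\xi\|^2\le\sum_i\Big(\Delta_i^2|g_i|^2+2\sqrt{1-\Delta_i^2}\,|g_i||\xi_i|\Big)\le2\|g\|^2+\tfrac12\|\xi\|^2 .$$
So $\|\Delta R_S\Delta\|\le2$.

The same arguments apply to $R^T$ with the order reversed. Let $\Gamma$ be the covariance of all generators $(a,\bar a)$ after this tilt, and let $\Delta$ act on both kinds. Then $\|\Delta\Gamma\Delta\|\le2$. Also, the columns of $\Delta\Gamma$ and the rows of $\Gamma\Delta$ have norm at most $1$.

The remaining factors form $\mathrm e^{\theta^TQ\theta/2}$ with $Q=\Delta Q'\Delta$. Since they involve disjoint pairs of generators, $\|Q'\|\le\frac14$. Thus $\det(1-\Gamma Q)=\det(1-\Delta\Gamma\Delta Q')\neq0$, and the final covariance is
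$$\Gamma+\Gamma\Delta\,Q'(1-\Delta\Gamma\Delta Q')^{-1}\,\Delta\Gamma .$$
The entries of the second term have modulus at most $\frac14\cdot2=\frac12$. The $(\bar a_i,a_i)$ entry of $\Gamma$ is zero. ∎

**Lemma 3.** Let $G$ be even, and suppose $GF_\alpha(s,z)$ is good for all $(s,z)\in\mathcal P$. Then $|\langle GM_\alpha\rangle_R|\le11^{p_\alpha}|\langle G\rangle_R|$. If $\alpha\ge1$, then $GE_\alpha$ is good.

*Proof.* Drop the index $\alpha$. Put $Z(s,z)=\langle GF(s,z)\rangle_R$ and $Z_*=\langle GM\rangle_R$.

Suppose a polynomial of degree at most $p$ has no zero in $|z|\le\frac14$. By the formula for the product of the roots, its $z^p$ coefficient is at most $4^p$ times its constant term in modulus. Hence $|Z_*|\le4^p|Z(1,0)|$.

Goodness gives $|\partial_sZ(s,0)|\le p|Z(s,0)|$ for $0\le s\le1$. Therefore, for such $s$,
$$|Z(1,0)|\le \mathrm e^p|Z(s,0)|,\qquad |Z_*|\le(4\mathrm e)^p|Z(s,0)|.\tag{4}$$
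Since $4\mathrm e<11$, taking $s=0$ proves the first claim. Taking $s=\beta$ shows that $\langle GE\rangle_R=Z(\beta,0)+\lambda Z_*\ne0$.

We may assume $\beta>0$, since otherwise $E=F(0,0)$. Fix $i\in I$ and a complex number $w$ with $|w|>\frac12$. Put
$$X(s,z)=\langle(1-n_i/w)GF(s,z)\rangle_R,\qquad X_*=\langle(1-n_i/w)GM\rangle_R .$$
By goodness, $\operatorname{Re}(X/Z)>0$ on $\mathcal P$. In particular $X(1,\cdot)$ has no zero in $|z|\le\frac14$, so $|X_*|\le4^p|X(1,0)|$.

The function $f(s)=X(s,0)/Z(s,0)$ maps the disc $|1-s|<1$ holomorphically into the right half-plane. Schwarz's lemma gives
$$|f(\beta)-f(1)|\le(1-\beta)\,\big|f(\beta)+\overline{f(1)}\big|,$$
and hence $|f(1)|\le\frac2\beta|f(\beta)|$. Together with (4), this yields
$$|X_*|\le\frac2\beta(4\mathrm e)^p\,|X(\beta,0)| .$$
Thus $X(\beta,0)+\lambda X_*\ne0$. This says that $\langle n_iGE\rangle_R/\langle GE\rangle_R\ne w$. Since $w$ was any number of modulus greater than $\frac12$, the element $GE$ is good. ∎

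*Proof of Proposition 1.* We claim that $F_0\,E_1\cdots E_j\,F_{j+1}\cdots F_n$ is good for all parameters in $\mathcal P$. The case $j=0$ is Lemma 2, and Lemma 3 is the induction step. For $j=n$, use $F_0(0,0)=1$ and the first claim of Lemma 3. ∎

## 3. Continuous time

Let $\mathfrak h$ be a separable Hilbert space, with inner product antilinear in the first argument. Let $T_t$ be a strongly continuous semigroup on $\mathfrak h$ with $\|T_t\|\le \mathrm e^{-\mu t}$.

A *letter* is a symbol $a(t,u)$ or $\bar a(t,u)$, with $t\in\mathbb R$ and $\|u\|\le1$. The expectation of a word is defined by the fermionic Wick rule. The only nonzero contractions, with the left letter written first, are
$$\langle a(t,u)\bar a(s,v)\rangle=1_{t\ge s}\langle u,T_{t-s}v\rangle,\qquad\langle\bar a(s,v)a(t,u)\rangle=-1_{t>s}\langle u,T_{t-s}v\rangle .$$
This is the time-ordered vacuum expectation in Fock space, with ties kept in the written order. Up to sign, it is a vacuum matrix element of a product of creation operators, annihilation operators and second-quantized contractions. Hence
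$$|\langle\text{word}\rangle|\le1.\tag{5}$$
This is the familiar chronological determinant bound (compare [PS]). It also holds when $T_{t-s}$ is replaced by a contractive evolution family.

Let $P$ be a probability measure and $\lambda$ a bounded measurable function. Let $M_\alpha$ be a measurable family of words of bounded even length $2p(\alpha)$, whose letters have data $(t_l(\alpha),u_l(\alpha))$. Put
$$\mathcal W=\int\lambda(\alpha)M_\alpha\,P(d\alpha),\qquad\beta(\alpha)=2\cdot11^{p(\alpha)}|\lambda(\alpha)| .$$
By (5), the exponential series for $\langle O\mathrm e^{\mathcal W}\rangle$ converges absolutely for every word $O$.

**Theorem 4.** Suppose that for all Borel sets $J\subset\mathbb R$ and all $v\in\mathfrak h$,
$$\int\beta(\alpha)\sum_l1_J(t_l)\,|\langle u_l,v\rangle|^2\,P(d\alpha)\le\mu\,|J|\,\|v\|^2.\tag{6}$$
Then $|\langle \mathrm e^{\mathcal W}\rangle|\ge\exp(-\frac12\int\beta\,dP)>0$. Moreover, every word $O$ of length $2q$ satisfies
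$$|\langle O\mathrm e^{\mathcal W}\rangle|\le11^q|\langle \mathrm e^{\mathcal W}\rangle|.\tag{7}$$

*Proof.* **Step 1: moving the damping into the interaction.** By the Radon–Nikodym theorem and separability, the left side of (6) equals $\int_J\langle v,B(t)v\rangle\,dt$ for a measurable family of operators $0\le B(t)\le\mu$. Let $T'(t,s)$ be the evolution family given by the Dyson series for
$$T'(t,s)=T_{t-s}+\int_s^tT_{t-\tau}B(\tau)T'(\tau,s)\,d\tau .$$
Termwise estimation gives $\|T'(t,s)\|\le \mathrm e^{-\mu(t-s)}\mathrm e^{\mu(t-s)}=1$. Write $\langle\cdot\rangle'$ for the expectation built from $T'$. Put
$$N_\alpha=\sum_l\bar a(t_l,u_l)a(t_l,u_l),\qquad\mathcal K=\int\beta N_\alpha\,dP .$$

In the Wick expansion of $\langle(\text{word})\,\mathrm e^{-\mathcal K}\rangle'$, closed loops of $\mathcal K$-vertices vanish. Indeed, a loop of length one is zero by the tie convention, and a longer loop forces all its times to coincide, which happens on a null set. The other $\mathcal K$-vertices insert factors $-B(\tau)\,d\tau$ into lines, and their sum turns $T'$ back into $T$. All sums converge absolutely, so
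$$\langle O\mathrm e^{\mathcal W-\mathcal K}\rangle'=\langle O\mathrm e^{\mathcal W}\rangle.\tag{8}$$

**Step 2: sampling.** Take $n>\sup\beta$ and independent samples $\alpha_1,\dots,\alpha_n$ from $P$. Give each letter of $O,M_{\alpha_1},\dots,M_{\alpha_n}$ its own index $i$, and let the words be the blocks.

Order the indices by increasing time. Within a word, break ties by declaring the left letter later. By (6), almost surely there are no ties between different words, except for letters with $u=0$ and words with $\lambda=0$, whose order is irrelevant. Define
$$R_{ij}=1_{i>j}\langle u_i,T'(t_i,t_j)u_j\rangle .$$

This matrix satisfies (2). To see this, put $\varphi_i=\sum_{j<i}y_jT'(t_i,t_j)u_j$, and put $\varphi=0$ after the last index. Then
$$\|\varphi_{i+1}\|^2\le\|\varphi_i+y_iu_i\|^2\le\|\varphi_i\|^2+2\operatorname{Re}\big(\bar y_i(Ry)_i\big)+|y_i|^2 .$$
Summing over $i$ gives $\langle y,(1+R+R^*)y\rangle\ge0$.

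Proposition 1 therefore gives $|X_n(O)|\le11^q|X_n(1)|$, where
$$X_n(O)=\Big\langle O\prod_{j=1}^n\Big(\mathrm e^{-\beta(\alpha_j)N_{\alpha_j}/n}+\frac{\lambda(\alpha_j)}nM_{\alpha_j}\Big)\Big\rangle_R .$$

**Step 3: the limit.** Put $L_\alpha=\lambda(\alpha)M_\alpha-\beta(\alpha)N_\alpha$. Each factor above is $1+L_{\alpha_j}/n+O(n^{-2})$ in the $\ell^1$ norm of its coefficients. Every monomial has $R$-expectation of modulus at most $1$, by the Fock space argument for (5). Hence
$$X_n(O)=\sum_mn^{-m}\sum_{j_1<\dots<j_m}\langle O\,L_{\alpha_{j_1}}\cdots L_{\alpha_{j_m}}\rangle'+O(1/n).$$
The $m$-th term is bounded by $\mathrm{const}^m/m!$, uniformly in $n$. Its mean tends to $\langle O(\mathcal W-\mathcal K)^m\rangle'/m!$. Its variance is $O(1/n)$, because terms with disjoint index sets are independent. By (8), $X_n(O)\to\langle O\mathrm e^{\mathcal W}\rangle$ in probability. The same holds for $O=1$, which proves (7).

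Finally, (6) also holds for $s\mathcal W$ with $0\le s\le1$. By (7), the function $Z(s)=\langle \mathrm e^{s\mathcal W}\rangle$ satisfies $|Z'|\le\frac12\big(\int\beta\,dP\big)|Z|$. Since $Z(0)=1$, Gronwall's inequality gives the lower bound. ∎

## 4. Proof of Theorem B

We need the theorem for a convex class of covariances. Put $\chi_+=1_{t>0}$ and $\chi_-=1_{t\le0}$. Call $c'$ *$(\mu,\varrho)$-admissible* if
$$c'(t,\mathbf x)=\sum_\pm\chi_\pm(t)\int\pi(d\omega)\int f_\pm(\omega,\mathbf k)\,\mathrm e^{i\mathbf k\cdot\mathbf x-|t|h_\pm(\omega,\mathbf k)}\,d\mathbf k .$$
Here $\pi$ is a probability measure on a standard Borel space, and
$$|f_\pm|\le1,\qquad\int|f_\pm(\omega,\mathbf k)|\,d\mathbf k\le\varrho,\qquad\operatorname{Re}h_\pm\ge\mu .$$

The covariance $c$ is admissible. The class is closed under averages and under multiplication by scalars of modulus at most $1$. It is also closed under multiplication by space-time plane waves, which shift $\mathbf k$ and $\operatorname{Im}h_\pm$. Hence it is closed under multiplication by the Fourier transform of any measure of total variation at most $1$.

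**Lemma 5.** Theorem B holds for every $(\mu,\varrho)$-admissible covariance.

*Proof.* Let $\mathfrak h=\mathfrak h_+\oplus\mathfrak h_-$ with $\mathfrak h_\pm=L^2(\pi\times d\mathbf k)\otimes\mathbb C^2$. Let $T_t$ multiply by $\mathrm e^{-th_\pm}$. Factor $f_\pm=g_\pm g'_\pm$ with $g_\pm=|g_\pm'|=|f_\pm|^{1/2}$. With $\epsilon_\sigma$ the spin basis, define vectors in $\mathfrak h_\pm$ by
$$u_x^\pm=\varrho^{-1/2}g_\pm \mathrm e^{\mp i\mathbf k\cdot\mathbf x}\otimes\epsilon_\sigma,\qquad v_x^\pm=\pm\varrho^{-1/2}g'_\pm \mathrm e^{\mp i\mathbf k\cdot\mathbf x}\otimes\epsilon_\sigma .$$
They have norm at most $1$. In each monomial, move all $\bar\psi$ to the left of all $\psi$, and then substitute
$$\psi(x)=\sqrt\varrho\,\big[a(t,u_x^+)+\bar a(t,v_x^-)\big],\qquad\bar\psi(x)=\sqrt\varrho\,\big[\bar a(t,v_x^+)+a(t,u_x^-)\big].\tag{9}$$
This reproduces $c'$, including its equal-time values within a monomial. Ties between different monomials form a null set.

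Let $w_x$ be any of the four families of vectors. Plancherel's theorem in $\mathbf x$ and Cauchy–Schwarz in $\omega$ give
$$\int1_J(t)\,|\langle w_x,v\rangle|^2\,dx\le\varrho^{-1}|J|\,\|v\|^2.\tag{10}$$
Each quartic monomial becomes $16$ words of four letters, with coefficients of modulus $\varrho^2$. So the left side of (6) is at most
$$2\cdot11^2\cdot16\cdot4\cdot\varrho\,\|V\|\,|J|\,\|v\|^2\le2^{14}\varrho\,\|V\|\,|J|\,\|v\|^2 .$$
Thus Theorem 4 applies. A product of $2n$ fields becomes $4^n$ words with coefficients of modulus $\varrho^n$, which gives the constant $(44\varrho)^n$. ∎

## 5. Proof of Theorem A

Constants $A$ and $A_n$ may change from line to line. They are independent of $\mu$ and $V$.

### 5.1 Localizing the covariance

Choose $0\le\varphi\in C_c^\infty((-1,1)^{d+1})$ with $\sum_{b\in\mathbb Z^{d+1}}\varphi(\cdot-b)=1$. Write $y=\mu\,(t,\mathbf x)$ and $b=(b_0,\mathbf b)$. Put
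$$c_b=c\,\varphi(y-b),\qquad q_b=\mathrm{const}\cdot(1+|\mathbf b|)^{-r-d-1}\mathrm e^{-|b_0|/4},$$
with the constant chosen so that $\sum_bq_b=1$. Let $\varrho_1=\int_{\operatorname{supp}U}d\mathbf k$.

**Lemma 6.** There is $A_0\ge1$, independent of $\mu$ and $r_0$, such that every $c_b/(A_0q_b)$ is $(\mu/2,\varrho_1)$-admissible.

*Proof.* Treat the two parts $c^\pm=\chi_\pm c$ separately. The functions $U1_{\pm e>0}$ are smooth, since $e$ does not vanish on $\operatorname{supp}U$. Also $c^\pm\varphi(y-b)=0$ unless $\pm b_0\ge0$.

If $|\mathbf b|_\infty\ge2$, choose a spatial index $j$ with $|b_j|$ maximal and put $N=r+d+1$. Otherwise put $N=0$. Integrating by parts $N$ times in $k_j$, and using $\mu\le1$, gives
$$y_j^Nc^\pm=\sum_{l=0}^N|y_0|^l\mathrm e^{-|y_0|/2}\ \chi_\pm(t)\int f_l(\mathbf k)\,\mathrm e^{i\mathbf k\cdot\mathbf x-|t|(|e|-\mu/2)}\,d\mathbf k ,$$
where $|f_l|\le A\,1_{\operatorname{supp}U}$.

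Up to a constant factor, $c^\pm\varphi(y-b)$ is therefore a sum of $N+1$ admissible covariances multiplied by the functions
$$\varphi(y-b)\,y_j^{-N}(\pm y_0)^l\mathrm e^{\mp y_0/2}.$$
These functions are supported in a cube of side $2$, and their $C^{d+2}$ norms are at most $Aq_b$. So they are Fourier transforms of measures of total variation at most $Aq_b$. Rescaling from $y$ to $(t,\mathbf x)$ does not change the total variation. ∎

In particular $c\in L^1\cap L^\infty$. Every connected Feynman graph therefore converges absolutely, by integration along a spanning tree. Set
$$\lambda_1=\frac{2^{-15}\mu}{A_0^2\varrho_1},\qquad\varepsilon\mu=\frac{\lambda_1}{500}.$$

### 5.2 Pointwise bounds on Taylor coefficients

For $X=(x_1,\dots,x_4)$ and $B\subset\{1,2,3,4\}$, let $\psi_B(X)$ be the product of the fields of the vertex indexed by $B$. Then
$$\mathcal V(\psi+\phi)=\mathcal V(\psi)+\sum_{B\neq\emptyset}\pm\int V(dX)\,\phi_B(X)\,\psi_{B^c}(X).$$
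Expand the logarithm in cumulants. This writes $G_{2n}$ as a finite linear combination of permuted marginals of measures
$$\Phi(X_1,\dots,X_k)\prod_{l=1}^kV(dX_l),\qquad1\le k\le2n,$$
with coefficients depending only on $n$. Here $\sum_l|B_l|=2n$, and $\Phi$ is the interacting truncated expectation of $\psi_{B_1^c}(X_1),\dots,\psi_{B_k^c}(X_k)$.

Let $\Phi_m(V,c)$ be the part of $\Phi$ of order $m$ in $V$. It is a sum over connected graphs with $k$ fixed vertices, $m$ integrated vertices and $\ell=2(k+m)-n$ lines. It suffices to estimate
$$\Gamma_{k,m}=\Phi_m(V,c)\prod_{l=1}^kV(dX_l),$$
which contributes to $G_{2n}^{(k+m)}$.

Let $c'$ be integrable with $c'/A_0$ being $(\mu/2,\varrho_1)$-admissible, and let $\|V'\|\le\lambda_1$. A truncated expectation is a fixed polynomial in normalized moments. So Lemma 5, with the fields rescaled by $\sqrt{A_0}$, gives $|\Phi|\le A_n$ in every box. Apply Cauchy's estimate in the coupling constant and then remove the box. This gives, pointwise,
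$$|\Phi_m(V',c')|\le A_n\qquad\text{for all }m.\tag{11}$$
The same bound holds in each box. Hence for $\|V\|\le\varepsilon\mu$, the finite-box functions $\Phi$ converge boundedly and pointwise to $\sum_m\Phi_m(V,c)$. The infinite-volume limit is therefore given by the series that we now estimate.

### 5.3 From pointwise bounds to integrability

Assume $\|V\|\le\varepsilon\mu$. Split $V=\sum_\nu V_\nu$ according to the label $\nu=(\nu_2,\nu_3,\nu_4)$, where $\nu_j=\lfloor\mu(x_j-x_1)\rfloor\in\mathbb Z^{d+1}$. Put $\nu_1=0$ and $v_\nu=\|V_\nu\|$.

The norm of a translation invariant kernel lies between half its total variation per unit volume and that total variation. Thus $\sum_\nu v_\nu\le2\|V\|$.

For a label $\nu$ or $b$, let $\tau$ be one plus twice the largest modulus of its time components. Define $\xi$ in the same way from its space components. Then
$$\sum_\nu v_\nu\tau_\nu^{r_0}\xi_\nu^r\le A\upsilon,\qquad\sum_bq_b\tau_b^{r_0}\xi_b^r\le A.\tag{12}$$

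Let $\check\Phi_m$ be the multilinear form associated with $\Phi_m$, symmetric in its $m$ vertex arguments and in its $\ell$ line arguments. For a homogeneous polynomial $Q$ of degree $m$, the polarization identity is
$$\check Q(z_1,\dots,z_m)=\frac1{m!}\,\mathbb E\Big[\epsilon_1\cdots\epsilon_m\,Q\Big(\sum_j\epsilon_jz_j\Big)\Big],$$
with independent uniform signs $\epsilon_j$. On a balanced convex set, polarization therefore costs at most $m^m/m!\le \mathrm e^m$. Applying it to both groups of arguments, (11) and Lemma 6 give
$$|\check\Phi_m(V_{\nu^1},\dots,V_{\nu^m};c_{b^1},\dots,c_{b^\ell})|\le A_n\mathrm e^{m+\ell}\prod_{j=1}^m\frac{v_{\nu^j}}{\lambda_1}\prod_{j=1}^\ell q_{b^j}.\tag{13}$$
Expand $\Gamma_{k,m}$ over the labels of all its $s=k+m+\ell$ vertices and lines.

**The support of a labelled term.** Fix $L\ge1$. Call a label *long* if one of its components exceeds $L$ in modulus. Suppose a given term has $J$ long labels, and fix one point of one $X_l$.

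In every contributing graph, each other point is joined to the fixed point by a path that uses each vertex and each line at most once. Measure displacements in units of $1/\mu$. Up to an error of at most $1$ in each coordinate:

- a line contributes $0$ or $\pm b$ to the displacement along the path;
- a vertex contributes one of the at most $13$ vectors $\nu_i-\nu_j$.

So all points lie in a union of at most $13^J$ cubes of side $6sL/\mu$. This union depends on the labels and on the fixed point, but not on the graph. Integrating each of the other $k-1$ variables $X_l$ against its measure $|V_\nu|$ therefore costs at most
$$2\cdot13^J\,(6sL/\mu)^{d+1}\,v_\nu.\tag{14}$$
The vertex containing the fixed point costs its factor $v_\nu$.

**Summing over labels.** Put $\Theta=13^{2n}$, and choose $L$ so large that
$$\Theta\sum_{b\text{ long}}q_b\le1,\qquad\Theta\sum_{\nu\text{ long}}v_\nu\le\varepsilon\mu.\tag{15}$$
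We have $13^{J(k-1)}\le\Theta^J$, so the sum over labels factorizes. Each line gives at most $2$, and each vertex gives at most $3\varepsilon\mu$. By (13) and (14),
$$\|\Gamma_{k,m}\|\le A_n\mu^k\Big(\frac{sL}\mu\Big)^{(d+1)(k-1)}\Big(\frac{3\mathrm e}{500}\Big)^m(2\mathrm e)^\ell .$$
Since $\ell\le2m+4n$ and $12\mathrm e^3<250$, we obtain
$$\|\Gamma_{k,m}\|\le A_n\mu^k\Big(\frac{sL}\mu\Big)^{(d+1)(k-1)}2^{-m}.\tag{16}$$

**Proof of part 1.** Since $s\le3m+6n$, the bound (16) is summable in $m$. Replacing $V$ by $V'$ changes $\sum_{\nu\text{ long}}v_\nu$ by at most $2\|V-V'\|$, so $L$ can be chosen locally uniformly in $V$. Thus $G_{2n}$ is a locally uniform limit of continuous polynomials, and is analytic. If $V$ is a function, then so is $G_{2n}$.

**Proof of part 2.** On the support of a labelled term, the same paths bound the multiplier of $\mu^{|\mathcal D|}\mathcal D$ by
$$\Big(\sum_i\tau_i\Big)^{r_0}\Big(\sum_j\xi_j\Big)^r\le s^{r_0+r}\sum_{i,j}\tau_i^{r_0}\xi_j^r ,$$
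where $i$ and $j$ run over the $s$ labels. Each term on the right affects at most two of the label sums. By (12),
$$\mu^{|\mathcal D|}\|\mathcal D\Gamma_{k,m}\|\le A_n\Big(1+\frac\upsilon\mu\Big)^2s^{r_0+r+2}\mu^k\Big(\frac{sL}\mu\Big)^{(d+1)(k-1)}2^{-m}.\tag{17}$$
This is summable whenever $\upsilon<\infty$.

Now let $0<\upsilon\le\varepsilon\mu$. By (12), $\sum_{\nu\text{ long}}v_\nu\le A\upsilon/L$, so (15) holds with $L=A_n$. Apply (17) to the kernel $(\varepsilon\mu/\upsilon)V$. By homogeneity, the bound for $V$ gains a factor $(\upsilon/\varepsilon\mu)^{k+m}$.

The terms with $k=1$ and $m\ge1$ then sum to at most $A_n\upsilon^2/\mu$. For each $2\le k\le2n$, the sum over $m$ is at most $A_n\upsilon^k\mu^{-(d+1)(k-1)}$. Adding these bounds proves part 2.

### 5.4 Proof of part 3

Work first in a box. Let $f,g$ be compactly supported functions of $x$, with $L^2$ norms at most $1$ and $|f|^2,|g|^2\le\mu\varrho$. Introduce Grassmann variables $\eta,\bar\eta$, independent of $\psi$, with $\langle\eta\bar\eta\rangle=z$ and $|z|\le1/(8\mu)$.

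Add to $\mathfrak h$ an orthogonal unit vector $w$ with $T_tw=\mathrm e^{-\mu t}w$. With $\kappa^2=z/\varrho$, we can represent
$$f(x)\eta=\sqrt\varrho\,\mu\int_0^{1/\mu}a\big(s,\overline{\kappa f(x)}\,\mathrm e^{\mu s}w\big)\,ds,$$
$$g(x)\bar\eta=\sqrt\varrho\,\mu\int_{-1/\mu}^0\bar a\big(s,\kappa g(x)\,\mathrm e^{-\mu s}w\big)\,ds .$$
These vectors have norm at most $1$. They satisfy the analogue of (10), now integrated against $1_J(s)\,dx\,\mu\,ds$, because $\mu\,\mathrm e^2|\kappa|^2\le1/\varrho$.

Add these terms to (9). Each vertex now gives $81$ kinds of words instead of $16$. Since $2\cdot11^2\cdot81\cdot4<2^{17}$, Theorem 4 applies when $\|V\|\le\lambda_2:=2^{-17}\mu/\varrho$. It gives
$$0\ne\big\langle \mathrm e^{\mathcal V(\psi+f\eta,\;\bar\psi+g\bar\eta)}\big\rangle=\langle \mathrm e^{\mathcal V}\rangle\Big(1-z\int G_2(dx,dy)\,g(x)f(y)\Big).$$
This holds for all $|z|\le1/(8\mu)$, so the integral has modulus at most $8\mu$.

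Apply Cauchy's estimate in the coupling and remove the box. Then take $f$ and $g$ to be normalized plane waves on growing cubes. This yields
$$\sup|\hat G_2^{(j)}|\le8\mu\,(\|V\|/\lambda_2)^j .$$
Since $\varepsilon\mu\le\lambda_2/2$, summing over $j\ge2$ proves part 3.

### 5.5 Proof of part 4

For $\tau>0$, take
$$\mathcal V=\lambda\sum_{\sigma,\sigma'}\int\bar\psi_\sigma(t+2\tau,\mathbf x)\,\psi_\sigma(t-\tau,\mathbf x)\,\bar\psi_{\sigma'}(t,\mathbf x)\,\psi_{\sigma'}(t+\tau,\mathbf x)\,dt\,d\mathbf x .$$
Then $\|V\|=2|\lambda|$, and antisymmetrizing does not increase the norm. Since $e>0$, a $\bar\psi$ contracts only with a strictly later $\psi$.

Consider a nonzero configuration of a connected two-point graph, and a vertex whose time $t$ is maximal. Its leg $\bar\psi(t+2\tau)$ cannot be contracted, so it is the external $\bar\psi$ leg. Every other vertex, at time $t'$, then has its leg $\bar\psi(t'+2\tau)$ contracted. This forces $t'+\tau<t$. Hence the leg $\bar\psi(t)$ of the latest vertex can contract only with that vertex's own $\psi(t+\tau)$.

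Removing this vertex leaves either nothing or another connected two-point graph. By induction, only chains of tadpoles contribute. Therefore
$$|\hat G_2^{(j)}(k_0,\mathbf k)|=(|\lambda|\kappa_\tau)^j\,\Big|\frac{U(\mathbf k)}{ik_0-e(\mathbf k)}\Big|^{j-1},\qquad\kappa_\tau=2\int U\mathrm e^{-\tau e}\,d\mathbf k .$$
At $k_0=0$ and a point where $U=1$ and $e=\mu$, the series diverges as soon as $|\lambda|\kappa_\tau>\mu$. Since $\kappa_\tau\to2\varrho$ as $\tau\to0$, part 4 follows. ∎

## 6. Proof of Theorem C

We may assume $w_\emptyset=0$, $W\neq0$ and $\mu':=\mu-4\|W\|_{\rm loc}>0$.

After a Bogoliubov transformation and a shift by a constant, $H_0$ is the second quantization of a matrix $h\ge\mu$ on $\mathbb C^N$. In this representation $\gamma_x=a(u_x)+a^*(u_x)$, where the $u_x$ form an orthonormal basis for the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$. Hence
$$\sum_x|\langle u_x,v\rangle|^2=2\|v\|^2 .$$

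Let $\mathcal N$ be the quasiparticle number operator and $\Omega$ the vacuum. For $t>0$ and $\operatorname{Re}\zeta\ge-\mu'$, put
$$K_t(\zeta)=\mathrm e^{-t(H_0+W+\zeta\mathcal N)},\qquad Z_t(\zeta)=\langle\Omega,K_t(\zeta)\Omega\rangle .$$

Matrix elements of $K_t(\zeta)$ between occupation basis vectors of different parity vanish. By the Dyson series, the others have the form $\langle O\mathrm e^{\mathcal W}\rangle$ of Section 3. Here $T_s=\mathrm e^{-s(h+\zeta)}$, $\mathcal W=-\int_0^tW(s)\,ds$, and $O$ has even length at most $2N$.

Each $\gamma_S$ gives $2^{|S|}$ words, and $2\sqrt{11}<7$. So the left side of (6) is at most
$$2|J|\sum_S7^{|S|}|w_S|\sum_{x\in S}|\langle u_x,v\rangle|^2\le4\|W\|_{\rm loc}\,|J|\,\|v\|^2 .$$
Also $\|T_s\|\le \mathrm e^{-4\|W\|_{\rm loc}s}$. Theorem 4 therefore gives, throughout the half-plane,
$$\|K_t(\zeta)\|\le22^N|Z_t(\zeta)|,\qquad|Z_t(\zeta)|\ge c_t>0,$$
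with $c_t$ independent of $\zeta$.

Consider the matrix-valued holomorphic function
$$F(\zeta)=Z_t(\zeta)^{-2}\,\Lambda^2K_t(\zeta),$$
where $\Lambda^2$ denotes the exterior square of an operator on Fock space. Its norm is at most $22^{2N}$.

The kernel of $\mathcal N$ is one-dimensional, so $\mathcal N\otimes1+1\otimes\mathcal N\ge1$ on the exterior square. For real $\zeta\ge0$ it follows that
$$\|F(\zeta)\|\le c_t^{-2}\,\mathrm e^{2t\|W\|_{\rm op}}\,\mathrm e^{-t\zeta}.$$

Thus $\mathrm e^{t(\zeta+\mu')}F(\zeta)$ has exponential type in the half-plane. It is bounded on the real half-line, and bounded by $22^{2N}$ on the line $\operatorname{Re}\zeta=-\mu'$. The Phragmén–Lindelöf principle in the two quadrants shows that it is bounded. The same principle in the half-plane then bounds it by $22^{2N}$. At $\zeta=0$ this gives
$$\mathrm e^{-t\operatorname{Re}(E_0+E_1)}\le\|\Lambda^2K_t(0)\|\le22^{2N}\mathrm e^{-t\mu'}\|K_t(0)\|^2 .$$
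Finally, $t^{-1}\log\|K_t(0)\|\to-\operatorname{Re}E_0$ as $t\to\infty$. Hence $\operatorname{Re}(E_1-E_0)\ge\mu'$. ∎

## References

- [A] T. Asano, *Theorems on the partition functions of the Heisenberg ferromagnets*, J. Phys. Soc. Japan 29 (1970).
- [BGLW] S. Bravyi, D. Gosset, Y. Liu, B. Wong, *Efficient quantum algorithm for Heisenberg spin systems*, arXiv:2607.14401.
- [DIS] M. Duneau, D. Iagolnitzer, B. Souillard, *Decrease properties of truncated correlation functions and analyticity properties for classical lattices and continuous systems*, Commun. Math. Phys. 31 (1973).
- [DS] W. De Roeck, M. Salmhofer, *Persistence of exponential decay and spectral gaps for interacting fermions*, arXiv:1712.00977.
- [FKT] J. Feldman, H. Knörrer, E. Trubowitz, *Single scale analysis of many fermion systems. Part 1: Insulators*, arXiv:math-ph/0209040.
- [GJMP] A. Giuliani, I. Jauslin, V. Mastropietro, M. Porta, *Topological phase transitions and universality in the Haldane–Hubbard model*, arXiv:1605.07407.
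- [H] M. B. Hastings, *The stability of free Fermi Hamiltonians*, arXiv:1706.02270.
- [K] T. Koma, *Stability of the spectral gap for lattice fermions*, arXiv:2005.04548.
- [LP] J. L. Lebowitz, O. Penrose, *Analytic and clustering properties of thermodynamic functions and distribution functions for classical lattice and continuum systems*, Commun. Math. Phys. 11 (1968).
- [PS] W. Pedra, M. Salmhofer, *Determinant bounds and the Matsubara UV problem of many-fermion systems*, arXiv:0707.2810.
- [RMZT] C. Rayudu, T. Misawa, A. Zhao, J. Takahashi, *Lee–Yang theorem for fermions*, arXiv:2609.23942.
- [RT] C. Rayudu, J. Takahashi, *Spectral gap of Lee–Yang Hamiltonians*, arXiv:2607.10765.
- [SW] M. Salmhofer, C. Wieczerkowski, *Positivity and convergence in fermionic quantum field theory*, arXiv:math-ph/9909002.
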